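\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large \bf Non-positivity of the transfer matrix of 3- and 4-dimensional causal triangulations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent {\bf Abstract.} We show that the one-step transfer matrix of causal dynamical triangulations in dimensions 3 and 4 is not positive when the bare cosmological constant exceeds an absolute constant. Hence link-reflection positivity, which holds in dimension 2, fails in these dimensions. For every spatial topology the transfer matrix is in fact negative definite on subspaces of arbitrarily large dimension. The negative directions come from slices joining a triangulation to its dual cell complex.

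\section{Introduction}

This paper concerns a positivity problem in the theory of causal dynamical triangulations, a lattice model of quantum gravity in which space-time is a stack of triangulated slices. The model was introduced in 2 dimensions in \cite{al} and in 3 and 4 dimensions in \cite{ajl1,ajl2}. A review is given in \cite{rev}.

Summing over all slices with two given spatial boundaries defines a symmetric matrix $T$, the transfer matrix. One would like to write
$$
T=e^{-H}\,,
$$
where $H$ is a self-adjoint Hamiltonian, and this requires $T$ to be positive. Ambj\o rn, Jurkiewicz and Loll \cite{ajl1,ajl2} showed that the model is reflection positive with respect to integer times, which gives $T^2\geq 0$, and they defined the Hamiltonian by means of $T^2$. Positivity of $T$ itself is a consequence of reflection positivity with respect to half-integer times, called link-reflection positivity. This was proved for the 2-dimensional model in \cite{ajl2}. To our knowledge it has remained open whether it holds, and whether $T\geq 0$, in 3 and 4 dimensions.

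In these dimensions $T$ has mainly been studied after summing over all spatial triangulations of a given volume. In 3 dimensions this has been done analytically for variants of the model \cite{abab,blz}. In 4 dimensions it has been done numerically, and the kinetic term of the resulting effective matrix was found to change sign in part of the phase diagram \cite{sig}. On the rigorous side, Durhuus and Jonsson \cite{DJ} proved that the number of 3-dimensional slices is exponentially bounded in the volume, by reconstructing a slice from a planar cell complex.

Here we answer the positivity question in the negative. Our main result is Theorem \ref{thm1}, stated in Sec.\ 3 and proved in Sec.\ 4. It says that if the bare cosmological constant exceeds an absolute constant, then $T$ has infinitely many negative directions, in both dimensions and for every spatial topology. In particular, positivity cannot be restored by discarding finitely many states. In Sec.\ 5 we deduce Theorem \ref{thm2}: when the bare inverse Newton constant is large, the same holds for all values of the cosmological constant at which the model exists.

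The reason is geometric. A spatial triangulation can be joined to its dual cell complex by a slice of the smallest conceivable volume. The dual complex cannot be joined to itself nearly as cheaply, because it has more vertices than top-dimensional cells. This violates the Cauchy--Schwarz inequality for certain restricted sums over slices, and we show that the restrictions can be imposed by taking linear combinations of ordinary states.

\section{Preliminaries and notation}

Throughout, $d$ is 3 or 4 and $\Sigma$ is a closed connected manifold of dimension $d-1$. Triangulations are finite simplicial complexes which are combinatorial manifolds, homeomorphisms are piecewise linear (see \cite{rs}), and simplices are identified with their vertex sets.

A triangulation $a$ of $\Sigma$ is called \emph{spatial}. Its simplices of dimension $d-1$, $d-2$ and $d-3$ are called \emph{facets}, \emph{ridges} and \emph{hinges}. Thus a hinge is a vertex if $d=3$ and an edge if $d=4$. We write $|a|$ for the number of facets and $v(a)$ for the number of vertices. The dual graph of $a$ has the facets as vertices and the ridges as edges. \emph{Subdividing} a simplex $\tau$ always means stellar subdivision with a new vertex in the interior of $\tau$.

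\begin{definition}
Let $a$ and $b$ be disjoint copies of two spatial triangulations, coloured red and blue, respectively. A \emph{slice} from $a$ to $b$ is a triangulation $K$ of $\Sigma\times[0,1]$ whose boundary components are $a$ and $b$, whose vertices all lie in $a\cup b$, and in which every simplex with vertices of only one colour belongs to $a\cup b$.
\end{definition}

Each facet of $a$ or $b$ lies in exactly one $d$-simplex of $K$. We call this simplex a \emph{cone}, and its remaining vertex the \emph{apex} of the facet. The other $d$-simplices have at least two vertices of each colour and are called \emph{mixed}. Their number is denoted by $n(K)$. A simplex has type $(i,j)$ if it has $i$ red and $j$ blue vertices. For $x>0$ we set
$$
Z(a,b)=\sum_{K}x^{n(K)}\,,
$$
where the sum is over the finitely many slices from $a$ to $b$, with the vertices of $a$ and $b$ regarded as labelled. Clearly $Z(a,b)=Z(b,a)$, and this number depends only on the isomorphism classes of $a$ and $b$.

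The Euclidean action of a stack of slices can be written as
$$
S=-\big(\kappa_0+(2d-2)\Delta\big)N_0+\kappa_dN_d+\Delta N_c\,,
$$
where $N_0$, $N_d$ and $N_c$ count vertices, $d$-simplices and cones, see \cite{ajl2,rev}. Here $\kappa_0$ is the bare inverse Newton constant, $\kappa_d$ the bare cosmological constant and $\Delta$ an asymmetry parameter, which is redundant for $d=3$. The transfer matrix is obtained by summing $e^{-S}/|\Aut K|$ over isomorphism classes of slices, each vertex being shared equally between two consecutive slices. In the orthonormal basis indexed by isomorphism classes of spatial triangulations it is
\begin{equation}\label{T}
T(a,b)=\frac{e^{-s(a)-s(b)}}{\sqrt{|\Aut a|\,|\Aut b|}}\,Z(a,b)\,,\qquad x=e^{-\kappa_d}\,,
\end{equation}
where
$$
s(a)=(\kappa_d+\Delta)|a|-\big(\tfrac12\kappa_0+(d-1)\Delta\big)v(a)\,.
$$
We regard $T$ and $Z$ as bilinear forms on finite real linear combinations of spatial triangulations. They differ only by a rescaling of the basis vectors, so it suffices to study $Z$.

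We shall often use the following description of links in a slice $K$, cf.\ \cite{DJ}. It also holds with the colours interchanged. The link of a red simplex $\sigma$ is a ball whose boundary is the link of $\sigma$ in $a$. Its boundary vertices are red and its interior vertices are blue. In particular, the link of a hinge is a disc, and the link of a red ridge $\rho$ is a simple path
\begin{equation}\label{path}
p,\,y_0,\,y_1,\dots,y_k,\,q\,,
\end{equation}
where $p,q$ are red and the $y_i$ are blue. Here $y_0$ and $y_k$ are the apexes of the two facets containing $\rho$, and $k=k(\rho)\geq 0$ is the number of mixed simplices containing $\rho$.

\begin{definition}
A ridge $\rho$ of $a$ or $b$ is a \emph{wall} of $K$ if $k(\rho)\geq 1$ or, equivalently, if the two facets containing $\rho$ have different apexes.
\end{definition}

A mixed simplex contains two ridges if $d=3$ and one if $d=4$. Hence
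\begin{equation}\label{nk}
n(K)=\gamma\sum_\rho k(\rho)\,,
\end{equation}
where the sum is over the ridges of both colours, and $\gamma=\frac12$ for $d=3$ while $\gamma=1$ for $d=4$. There are walls of both colours, since a chain of adjacent $d$-simplices from type $(d,1)$ to type $(1,d)$ passes through all intermediate types.

\begin{lemma}\label{le1}
Let $\tau$ be a facet or a ridge of $a$, and let $a'$ be obtained by subdividing $\tau$ with a new vertex $z$.

i) Subdividing $\tau$ is a bijection from the slices from $a$ to $b$ in which $\tau$ is not a wall onto the slices from $a'$ to $b$ in which no wall contains $z$. It does not change the set of mixed simplices.

ii) In no slice from $a'$ to $b$ does exactly one wall contain $z$.
\end{lemma}

\pf i) If $\tau$ is not a wall, its star in $K$ is the cone over its star in $a$ from a single blue vertex. Subdividing $\tau$ therefore affects only cones.

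Conversely, let $K'$ be a slice from $a'$ to $b$ in which no wall contains $z$. The facets containing $z$ then have a common apex $y$. The corresponding cones form a set which is closed under passing through $(d-1)$-simplices containing $z$, so they make up the whole star of $z$ in $K'$. Moreover, $\tau$ is not a simplex of $K'$, since it is red and not in $a'$. Hence the subdivision can be undone in $K'$, and this defines the inverse map.

ii) The dual graph of the star of $z$ in $a'$ is a triangle, a 4-cycle, a tetrahedron or a triangular prism. Each of its edges lies on a cycle, and the apex cannot change exactly once along a cycle.
\epf

\section{Marked triangulations and their duals}

We first need an exponential bound on the number of slices with given boundaries. For $d=3$ such a bound is due to Durhuus and Jonsson \cite{DJ}. Their bound for $d=4$ is conditional, so we give a proof which covers both cases. It follows their idea of reconstructing the slice from planar data.

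A simplex of $K$ is called \emph{central} if it contains a hinge of each colour. For $d=3$ all tetrahedra are central, while for $d=4$ the central 4-simplices are the mixed ones.

\begin{lemma}\label{le2}
Any two central $d$-simplices of a slice $K$ are connected by a chain of $d$-simplices in which consecutive members share a central $(d-1)$-simplex.
\end{lemma}

\pf For $d=3$ every interior triangle is central and the claim is clear. Let $d=4$. Consider one class of mixed simplices connected in this way, and let $c$ be their sum as a chain mod 2. A tetrahedron of type $(2,2)$ lies in two 4-simplices, both mixed. Thus $\pa c$ consists of tetrahedra of types $(3,1)$ and $(1,3)$.

For a blue vertex $w$, let $c_w$ be the sum of the red triangles $\rho$ such that $\rho\cup\{w\}$ occurs in $\pa c$. The terms of type $(2,1)$ in $\pa\pa c=0$ show that $c_w$ is a cycle. The link of $w$ is a 3-ball, so $c_w=\pa h_w$ for some 3-chain $h_w$ in this link. We claim that $h_w$ consists of red tetrahedra. Indeed, let $w'$ be a blue vertex of the link. The tetrahedra of the link containing $w'$ are connected through triangles containing $w'$, and these triangles do not occur in $c_w$. Hence all these tetrahedra have the same coefficient in $h_w$. One of them contains a boundary triangle of the link, which is blue, so the coefficient is 0.

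Define $h_w$ in the same way for red vertices $w$. Adding to $c$ the cones $w*h_w$ for all vertices $w$ gives a non-zero 4-chain with boundary in $\pa K$. Such a chain contains every 4-simplex of $K$. Thus $c$ contains every mixed simplex.
\epf

\begin{proposition}\label{prop1}
There is an absolute constant $C\geq 2$ such that the number of slices $K$ from $a$ to $b$ with $n(K)=n$ is at most $C^{|a|+|b|+n}$.
\end{proposition}

\pf Put $t=|a|+|b|+n$, the number of $d$-simplices of $K$. For each hinge $e$ of $a$ or $b$ we record its link $L_e$ in $K$, up to isomorphisms fixing the boundary vertices. These discs have at most $10t$ triangles altogether. By \cite{tutte} there are at most $C_0^m$ triangulated discs with a given boundary and $m$ triangles, where $C_0$ is a constant. Hence there are at most $(2C_0)^{10t}$ possible lists of discs. We also record one central $d$-simplex $\sigma_0$ and, for each hinge $e\subset\sigma_0$, the positions of the three vertices of $\sigma_0\setminus e$ in $L_e$. This contributes a factor polynomial in $t$. It remains to show that the record determines $K$.

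Suppose $K$ and $K'$ have the same record. Then there are isomorphisms $\phi_e:L_e\to L_e'$ which fix the boundary vertices, and which also fix the vertices of $\sigma_0\setminus e$ when $e\subset\sigma_0$. Call a central $d$-simplex $\sigma$ of $K$ \emph{fixed} if $\phi_e$ fixes the vertices of $\sigma\setminus e$ for every hinge $e\subset\sigma$. A fixed simplex belongs to $K'$, and $\sigma_0$ is fixed.

Let $\sigma$ be fixed and let $\sigma_1=g\cup\{u\}$ be its neighbour across a central $(d-1)$-simplex $g$. We show that $\sigma_1$ is fixed. By symmetry we may assume that $u$ is red. For a red hinge $e\subset g$ the map $\phi_e$ fixes $u$, since $u$ is a boundary vertex of $L_e$. Hence $\sigma_1\in K'$. For any hinge $e\subset g$, the two triangles containing the edge $g\setminus e$ are now $\sigma\setminus e$ and $\sigma_1\setminus e$, both in $L_e$ and in $L_e'$. So $\phi_e$ fixes the vertices of $\sigma_1\setminus e$. Finally, let $e'\subset\sigma_1$ be a hinge containing $u$. It lies in a red ridge $\rho\subset\sigma_1$ which also contains a hinge $e\subset g$. Both $\phi_e$ and $\phi_{e'}$ map the link of $\rho$ in $K$ onto its link in $K'$ and fix the endpoints of this path, so they agree on it. Thus $\phi_{e'}$ fixes the vertices of $\sigma_1\setminus\rho$, as well as the boundary vertex $\rho\setminus e'$.

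By Lemma \ref{le2} all central $d$-simplices are fixed. For $d=3$ this means that $K=K'$. For $d=4$ it shows that $K$ and $K'$ have the same mixed simplices, and that every wall has the same link \eqref{path} in both. Hence a facet containing a wall has the same apex in both. The apex does not change across the other ridges, and there are walls of both colours, so $K=K'$.
\epf

We now introduce the restricted sums mentioned in the introduction.

\begin{definition}
A \emph{marked triangulation} is a pair $A=(a,U)$, where $a$ is a spatial triangulation and $U$ is a set of ridges of $a$. A slice from $A=(a,U)$ to $B=(b,W)$ is a slice from $a$ to $b$ in which all ridges in $U$ and $W$ are walls. The sum of $x^{n(K)}$ over these slices is denoted by $Z(A,B)$.
\end{definition}

We identify $(a,\emptyset)$ with $a$ and extend $Z$ to a symmetric bilinear form on finite linear combinations of marked triangulations. We let $r(A)$ denote the number of components of the dual graph of $a$ after the edges in $U$ are deleted.

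In a slice from $A$ to $B$, the \emph{excess} of a ridge $\rho$ is $k(\rho)-1$ if $\rho$ is marked and $k(\rho)$ otherwise. It is non-negative. If $E(K)$ denotes the total excess, then \eqref{nk} reads
$$
n(K)=\gamma\big(|U|+|W|+E(K)\big)\,.
$$
Put $\theta=(Cx)^\gamma$ and assume $\theta\leq\frac12$, so that also $Cx\leq\frac12$. If all slices from $A$ to $B$ have $E(K)\geq E$, then Proposition \ref{prop1} and summation of a geometric series give
\begin{equation}\label{bound}
0\leq Z(A,B)\leq 2\,C^{|a|+|b|}\,\theta^{|U|+|W|+E}\,.
\end{equation}

Next we define duals. Let $a$ be a spatial triangulation with $N$ facets, and write $\hat\sigma$ for the barycentre of a simplex $\sigma$. In the barycentric subdivision of $a$, the barycentre of the ridge between two facets $f$ and $g$ subdivides the dual edge $\hat f\hat g$. Let $a^*$ be obtained by undoing all these subdivisions. Thus $a^*$ is the dual cell complex of $a$, with each cell of dimension at least 2 triangulated as a cone over its boundary. Let $U$ be the set of all ridges of $a$, and let $U^*$ be the set of ridges of $a^*$ lying in the $(d-2)$-skeleton of the dual cell complex. We call
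$$
A=(a,U)\,,\qquad A^*=(a^*,U^*)
$$
the \emph{dual pair} of $a$. For $d=3$ we have $|U|=|U^*|=3N/2$ and $|a^*|=3N$. For $d=4$ we have $|U|=2N$, $|U^*|=6N$ and $|a^*|=12N$. In both cases
\begin{equation}\label{regions}
r(A)=N\,,\qquad r(A^*)=v(a)\,.
\end{equation}

\begin{proposition}\label{prop2}
There is a slice $K$ from $A$ to $A^*$ with $E(K)=0$, and $n(K)\leq 8N$.
\end{proposition}

\pf We use the classical antiprism. The simplices
$$
\sigma\cup\{\hat\sigma_0,\dots,\hat\sigma_j\}\,,\qquad \sigma\subseteq\sigma_0\subset\dots\subset\sigma_j\in a\,,
$$
and their faces form a slice from $a$ to its barycentric subdivision. It is obtained by triangulating the prisms $\sigma\times[0,1]$, in order of increasing dimension, as cones from $(\hat\sigma,1)$. If $\rho$ is the ridge between $f$ and $g$, the link of $\hat\rho$ in this slice is a suspension with poles $\hat f$ and $\hat g$, and these poles are not joined by an edge. Hence we can remove $\hat\rho$ by undoing a subdivision of the edge $\hat f\hat g$. No simplex contains the barycentres of two ridges, and different ridges give different pairs $\{f,g\}$. So this can be done for all ridges, and the result is a slice $K$ from $a$ to $a^*$.

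The $d$-simplices of $K$ are the joins of a simplex $\sigma$ of $a$ with a top-dimensional simplex of the cell dual to $\sigma$. Therefore $k(\rho)=1$ for $\rho\in U\cup U^*$ and $k(\rho)=0$ for all other ridges. Thus $E(K)=0$ and $n(K)=\gamma(|U|+|U^*|)\leq 8N$.
\epf

In contrast, it is expensive to join $A^*$ to a marked triangulation with few components.

\begin{lemma}\label{le3}
Let $B$ be any marked triangulation. Every slice $K$ from $B$ to $A^*$ satisfies
$$
2E(K)\geq N-r(B)\,.
$$
\end{lemma}

\pf Write $E(K)=E_{\rm red}+E_{\rm blue}$ according to the colour of the ridges, and let $m$ be the number of blue vertices which are apexes. The apex changes only across walls, and at most $E_{\rm red}$ red walls are unmarked. Hence
\begin{equation}\label{upper}
m\leq r(B)+E_{\rm red}\,.
\end{equation}

Call a facet $f$ of $a$ \emph{regular} if $\hat f$ lies in no ridge of $a^*$ with positive excess. A ridge of $a^*$ contains at most two barycentres of facets, so at least $N-2E_{\rm blue}$ facets are regular.

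Let $f$ be regular. Let $e$ be the vertex $\hat f$ if $d=3$, and one of the dual edges $\hat f\hat g$ if $d=4$. Then $e$ is a hinge of $a^*$ contained in exactly three marked ridges. These are the only walls containing $e$, and each has $k=1$. They divide the facets around $e$ into three sectors, with red apexes $y_1,y_2,y_3$. By \eqref{path} the mixed simplex at the wall between two sectors contains both their apexes, which are different. So $y_1,y_2,y_3$ form a 3-cycle in the interior of the disc $L_e$. A triangle of $L_e$ enclosed by this cycle has only interior vertices and is therefore red. Hence $\hat f$ lies in a $d$-simplex with three red vertices.

If $d=3$ this simplex is a cone and $\hat f$ is an apex. If $d=4$ its red vertices form a wall $\rho$, and $\hat f$ lies in the link of $\rho$. Then $\hat f$ is either an apex or one of the $k(\rho)-1$ other blue vertices of this link, and $k(\rho)-1$ is at most the excess of $\rho$. In both cases
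$$
m\geq N-2E_{\rm blue}-E_{\rm red}\,.
$$
Together with \eqref{upper} this proves the lemma.
\epf

Proposition \ref{prop2} and Lemma \ref{le3} show that $Z(A,A)Z(A^*,A^*)$ is of much higher order in $x$ than $Z(A,A^*)^2$ when $a$ has many more facets than vertices. From this we shall derive our main result.

\begin{theorem}\label{thm1}
There is an absolute constant $\kappa_*$ with the following property. Let $d$ be 3 or 4, let $\Sigma$ be any closed connected $(d-1)$-manifold, let $\kappa_0$ and $\Delta$ be arbitrary and let $\kappa_d>\kappa_*$. Then, for every $m$, the transfer matrix $T$ is negative definite on an $m$-dimensional space of finite linear combinations of spatial triangulations. In particular, $T$ is not positive and the model is not link-reflection positive.
\end{theorem}

\section{Proof of the main result}

We first construct negative directions for $Z$ out of marked triangulations and then approximate them by unmarked ones. We assume throughout that $\theta$ is smaller than a suitable absolute constant, which amounts to $\kappa_d>\kappa_*$. In particular we assume $\theta\leq C^{-1000}$.

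Subdividing a facet adds one vertex and at least two facets. We can therefore choose spatial triangulations $a_1,a_2,\dots$ such that the numbers $N_i=|a_i|$ satisfy
$$
v(a_i)\leq\tfrac23N_i\,,\qquad N_{i+1}\geq 2N_i\,.
$$
Let $A_i=(a_i,U_i)$ and $A_i^*=(a_i^*,U_i^*)$ be the dual pairs, and put
$$
\alpha_i=\theta^{-|U_i|}A_i\,,\qquad \beta_i=\theta^{-|U_i^*|}A_i^*\,,\qquad \psi_i=\beta_i-C^{-100N_i}\alpha_i\,.
$$

Fix $j$, write $N=N_j$ and let $i<j$. By Proposition \ref{prop2},
\begin{equation}\label{e1}
Z(\alpha_j,\beta_j)\geq C^{-8N}\,,
\end{equation}
since the slice constructed there has weight $x^{n}=C^{-n}\theta^{|U_j|+|U_j^*|}$ with $n\leq 8N$. By \eqref{regions} each of $r(A_j^*)$, $r(A_i^*)$ and $r(A_i)$ is at most $\frac23N$. Lemma \ref{le3} therefore allows us to use \eqref{bound} with $E=N/6$, which gives
\begin{equation}\label{e2}
Z(\beta_j,\beta_j),\ Z(\beta_i,\beta_j),\ Z(\alpha_i,\beta_j)\ \leq\ 2C^{24N}\theta^{N/6}\ \leq\ C^{-140N}\,.
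\end{equation}
Using \eqref{bound} with $E=0$, and $|a_i|,|a_i^*|\leq 6N$, we also have
\begin{equation}\label{e3}
Z(\alpha_j,\alpha_j)\leq 2C^{2N}\,,\qquad Z(\alpha_i,\alpha_j),\ Z(\beta_i,\alpha_j)\leq 2C^{7N}\,.
\end{equation}
It follows from \eqref{e1}--\eqref{e3} that
\begin{align*}
Z(\psi_j,\psi_j)&\leq C^{-140N}-2C^{-108N}+2C^{-198N}\leq -C^{-108N}\,,\\
|Z(\psi_i,\psi_j)|&\leq 2C^{-140N}+4C^{-93N}\leq C^{-90N}\,.
\end{align*}
Consider the matrix of $Z$ on the vectors $C^{54N_i}\psi_i$, $i=1,\dots,m$. Its diagonal entries are at most $-1$. Since $N_i\leq N_j/2$, the entry with indices $i<j$ has absolute value at most $C^{-9N_j}$. In each row the absolute values of the off-diagonal entries thus sum to at most $\sum_jC^{-9N_j}<1$. Hence the matrix is negative definite.

We now remove the marks. Define a norm on linear combinations of marked triangulations by
$$
\|(a,U)\|=C^{|a|}\theta^{|U|}\,,\qquad \Big\|\sum_A c_AA\Big\|=\sum_A|c_A|\,\|A\|\,.
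$$
By \eqref{bound} we have $|Z(\Phi,\Psi)|\leq 2\|\Phi\|\,\|\Psi\|$. We write $\Phi\equiv\Psi$ if $Z(\Phi,B)=Z(\Psi,B)$ for all marked triangulations $B$. The following lemma will be proved below.

\begin{lemma}\label{le4}
For every marked triangulation $A$ and every $\eta>0$ there are finite linear combinations $X$ and $R$ such that $A\equiv X+R$, no term of $X$ has a marked ridge, and $\|R\|\leq\eta$.
\end{lemma}

By the lemma $\psi_i\equiv X_i+R_i$, where $X_i$ is unmarked and $\|R_i\|$ is as small as we like. Since $Z$ is symmetric,
$$
Z(X_i,X_j)=Z(\psi_i-R_i,\psi_j-R_j)\,,
$$
and this is as close as we like to $Z(\psi_i,\psi_j)$. We can therefore choose $X_1,\dots,X_m$ so that the matrix $Z(X_i,X_j)$ is negative definite. These vectors are then linearly independent, also as combinations of isomorphism classes, and $Z$ is negative definite on their span. By \eqref{T} this proves Theorem \ref{thm1}.
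\epf

For the proof of Lemma \ref{le4} we need a local version of the relation $\equiv$. Let $F$ denote a single $(d-1)$-simplex and $P$ a bipyramid, that is, two $(d-1)$-simplices with a common ridge. A \emph{filling} of $Q\in\{F,P\}$ is a pair $(Q',V)$, where $Q'$ is obtained from $Q$ by successively subdividing facets and interior ridges, and $V$ is a set of interior ridges of $Q'$, regarded as marked. We put
$$
\|(Q',V)\|=C^{|Q'|-|Q|}\theta^{|V|}\,,\qquad \|(Q',V)\|'=2^{|V|}\|(Q',V)\|\,,
$$
and extend both norms to linear combinations as before. The filling consisting of $P$ with its interior ridge marked is denoted by $M$, so that $\|M\|=\theta$.

A filling can be substituted for a copy of $Q$ without interior marks in any marked triangulation or filling. This multiplies the norms and leaves the boundary of $Q$ unchanged. Substitutions in copies with no common facet can therefore be made independently of each other. Two combinations of fillings of $Q$ are called equivalent, again written $\equiv$, if substituting them in any marked triangulation gives equivalent results. This relation is preserved by substitution into larger fillings.

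\medskip
\noindent{\it Proof of Lemma \ref{le4}.} The argument has three parts.

\medskip
\noindent (1) We first separate the marks from each other. Call a marked triangulation or a filling \emph{sparse} if no facet contains two marked ridges. Call a filling of $F$ \emph{insulating} if it is sparse even when all boundary ridges of $F$ are counted as marked. Substituting insulating fillings for all facets of a marked triangulation or filling makes it sparse.

Put $L=2C^3$. We claim that
\begin{equation}\label{ins}
F\equiv Y+R\,,
\end{equation}
where $Y$ is a combination of insulating fillings, $\|Y\|'\leq L$, and $\|R\|'$ is arbitrarily small.

Let $F'$ be $F$ subdivided once. It has $d$ facets and is insulating. By Lemma \ref{le1} i) and inclusion--exclusion,
$$
F\equiv F'+G\,,\qquad G=\sum_{V\neq\emptyset}(-1)^{|V|}(F',V)\,,
$$
where $V$ runs over sets of interior ridges of $F'$. We have $\|G\|'\leq c_1\theta$ with an absolute constant $c_1$.

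Suppose \eqref{ins} holds with $\|Y\|'\leq L$ and $\|R\|'\leq 1$, as it does for $Y=0$ and $R=F$. Let $G[Y]$ denote the result of substituting $Y$ for all $d$ facets in each term of $G$. Then
$$
F\equiv\big(F'+G[Y]\big)+\big(G[Y+R]-G[Y]\big)\,.
$$
The first bracket consists of insulating fillings. If $\theta$ is small enough, then
\begin{align*}
\|F'+G[Y]\|'&\leq C^3+c_1\theta L^4\leq L\,,\\
\|G[Y+R]-G[Y]\|'&\leq 4c_1\theta(L+1)^3\|R\|'\leq\tfrac12\|R\|'\,.
\end{align*}
The claim follows by iteration.

\medskip
\noindent (2) Next we remove a single mark. We claim that, for arbitrarily small $\epsilon>0$,
\begin{equation}\label{one}
M\equiv X+R\,,\qquad \|R\|\leq\epsilon\theta\,,
\end{equation}
where $X$ is a combination of unmarked fillings of $P$.

Let $P'$ be $P$ with its interior ridge subdivided. The difference $P-M$ counts the slices in which this ridge is not a wall. By Lemma \ref{le1} i) these correspond to the slices in which no interior ridge of $P'$ is a wall. For a finite set $W$, the sum
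$$
\sum_{V\subseteq W}(-1)^{|V|}(1-|V|)
$$
equals 1 if $|W|\leq 1$ and 0 otherwise. We apply this to the set $W$ of walls interior to $P'$. Since $|W|\neq 1$ by Lemma \ref{le1} ii), we obtain
$$
M\equiv P-P'+J\,,\qquad J=\sum_{|V|\geq 2}(-1)^{|V|}(|V|-1)\,(P',V)\,.
$$
Every term of $J$ has at least two marks. Substituting \eqref{ins} for each of the at most six facets in each term gives $J\equiv J_0+R_0$. Here $J_0$ consists of sparse fillings, $\|J_0\|'\leq c_2\theta^2$ with an absolute constant $c_2$, and $\|R_0\|$ is arbitrarily small.

Suppose \eqref{one} holds for some $\epsilon\leq1$, as it does for $X=0$, $R=M$ and $\epsilon=1$. Choose $J_0$ such that $\|R_0\|\leq\epsilon\theta/4$. In a sparse filling each marked ridge is the interior ridge of a copy of $M$, and these copies have no facet in common. Let $J_0[X]$ be the result of replacing all of them by $X$. It is unmarked and equivalent to $J_0[M-R]$. Hence
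$$
M\equiv\big(P-P'+J_0[X]\big)+\big(J_0-J_0[M-R]+R_0\big)\,.
$$
A term of $J_0$ with $j$ marks contributes to $\|J_0-J_0[M-R]\|$ at most its norm times $(1+\epsilon)^j-1$, and this factor is at most $\epsilon2^j$. Thus
$$
\|J_0-J_0[M-R]\|\leq\epsilon\|J_0\|'\leq\epsilon c_2\theta^2\,.
$$
If $c_2\theta\leq\frac14$, it follows that \eqref{one} holds with $\epsilon/2$ in place of $\epsilon$. This proves the claim.

\medskip
\noindent (3) Given $A$ and $\eta$, substitute \eqref{ins} for every facet of $A$. This shows that $A$ is equivalent to a finite combination of sparse marked triangulations plus a remainder, whose norm can be made smaller than $\eta/2$. In this finite combination replace every copy of $M$ by \eqref{one}. For $\epsilon$ small enough the result is an unmarked combination plus a remainder of norm at most $\eta/2$.
\epf

\section{Large inverse Newton constant}

The large-volume limit of the model is taken by lowering $\kappa_d$ to a critical value, below which the sums over triangulations diverge. When $\kappa_0$ is large, Theorem \ref{thm1} applies all the way down to this value. We only use the weak requirement that the entries of $T$ be bounded. It is necessary for $T$ to define a bounded operator, and by Proposition \ref{prop1} it is satisfied when $\kappa_d$ is large enough.

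\begin{theorem}\label{thm2}
Let $\kappa_0>(2d-2)\kappa_*$. Then the conclusion of Theorem \ref{thm1} holds for all $\kappa_d$ and $\Delta$ for which the entries $T(a,b)$ are bounded. In particular, if the two-step partition function ${\rm Tr}\,T^2$ is finite, then $T$ has infinitely many negative eigenvalues.
\end{theorem}

\pf Choose $a$ and $b$ with $Z(a,b)>0$, and let $a^{(k)}$ be obtained from $a$ by $k$ successive subdivisions of facets. By Lemma \ref{le1} i) we have $Z(a^{(k)},b)\geq Z(a,b)$. An automorphism is determined by its restriction to one facet, so $|\Aut a^{(k)}|$ grows at most linearly in $k$. Finally,
$$
s(a^{(k)})=s(a)+k\big((d-1)\kappa_d-\tfrac12\kappa_0\big)\,.
$$
By \eqref{T}, boundedness of $T(a^{(k)},b)$ forces $\kappa_d\geq\kappa_0/(2d-2)>\kappa_*$, so Theorem \ref{thm1} applies. If ${\rm Tr}\,T^2=\sum_{a,b}T(a,b)^2$ is finite, then $T$ is a self-adjoint Hilbert--Schmidt operator, and the last statement follows from the min-max principle.
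\epf

\section{Discussion}

The argument shows why dimension 2 is exceptional. A triangulated circle has equally many vertices and edges and is isomorphic to its dual, so the difference $N-v(a)$, on which our estimates rest, vanishes. On surfaces and 3-manifolds this difference can be a fixed fraction of $N$.

Our results do not affect the positivity of $T^2$ or the Hamiltonian defined from it in \cite{ajl1,ajl2}. They show that the passage to two time steps cannot in general be avoided. If $T$ is restricted to spatial triangulations with at most $N$ facets, then for $\kappa_d>\kappa_*$ the number of negative eigenvalues of the resulting finite matrix tends to infinity with $N$.

The constant $\kappa_*$ produced by the proof is very large, and we have not tried to reduce it. We prove nothing for $\kappa_d\leq\kappa_*$, a range which includes the couplings where extended geometries are seen in simulations. It would be interesting to know whether $T$ is positive for any value of $\kappa_d$, and whether the negative part of the spectrum plays a role in a continuum limit.

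\end{document}
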